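\documentclass{article}

\usepackage{amssymb,amsthm,latexsym}
\usepackage[all]{xy}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{A short proof of the cohomological comparison in peri-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $Y$ be an object of projective dimension $1$ in an efficiently regular peri-abelian category $\mathbb D$. A theorem of Bourn states that the slice category $\mathbb D/Y$ and its subcategory $M(\mathbb D/Y)$ of commutative objects have the same cohomology groups. We give a short proof under the same hypotheses. It produces the inverse of the comparison map explicitly, needs no induction on the degree, and rests on conjugation in a connected groupoid.
\end{abstract}

\textbf{Introduction}

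\medskip

Let $A$ be an abelian group in an efficiently regular Mal'cev category $\mathbb E$. The elements of the cohomology group $H^{n+1}_{\mathbb E}(A)$ are represented by the aspherical $n$-groupoids with direction $A$, see \cite{B1} and \cite{BR}. When $\mathbb E$ is the category $Gp/Y$ of groups above $Y$, these amount to the crossed extensions of Holt \cite{Ho} and Huebschmann \cite{Hu}, and Holt showed that the domain of the crossed module can always be chosen abelian. Bourn \cite[Theorem 4.2]{B} found the categorical form of this fact. If $\mathbb D$ is efficiently regular and peri-abelian, and if $Y$ is a quotient of a projective object $H$ with a projective kernel $K$, then the inclusion $j$ of the commutative objects of $\mathbb D/Y$ induces isomorphisms
$$j^n_A:H^n_{M(\mathbb D/Y)}(A)\rightarrow H^n_{\mathbb D/Y}(A).$$

The proof in \cite{B} is the only one we know in this generality. It studies the reflection $M$ onto the commutative objects by means of trivial and normal maps in the sense of \cite{JK}, and carries this study up the tower of $n$-groupoids by several inductions. It also uses the equivalence between connected groupoids and central extensions and, for injectivity, a description of the zero class by higher torsors.

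All of this can be replaced by one remark: \emph{up to isomorphism, the inverse image $\theta^*\underline X$ of a connected $n$-groupoid along a map $\theta$ with projective domain does not depend on $\theta$.} We use it twice. Applied to the maps $1_K$ and $0$, it shows that the kernel of each object of cells is a product $K\times B\times K$ with $B$ abelian, on which the effect of abelianization is plain. Applied to the maps with domain $H$, it shows that $\underline X\mapsto M(\theta^*\underline X)$ is well defined on cohomology classes. This map is the inverse of the comparison.

The idea of pulling back to $H$ and then abelianizing comes from \cite{Ho} and \cite{B}, and the splitting of the groupoid of $1$-cells above $K$ is observed in \cite[Lemma 4.2]{B}. The decomposition of a connected groupoid by conjugation goes back to Brandt \cite{Br}. Our Proposition \ref{ker} is essentially a case of \cite[Proposition 4.1]{B}, with a shorter proof; for semi-abelian categories, see also Gray and Van der Linden \cite{GV}. No result proved in \cite{B} is assumed: we need only the definition of the cohomology groups and some basic properties of Mal'cev and protomodular categories, which are stated below.

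The first section treats the inverse images of $n$-groupoids. The second one computes the reflection $M$ on kernels and applies it to $n$-groupoids. The third one contains the theorem.

\section{Internal n-groupoids and their inverse images}

All categories have finite limits. Formulas are written with generalized elements, as the Yoneda lemma allows. In this section $\mathbb E$ is a Mal'cev category (reflexive relations are equivalence relations) which is \emph{efficiently regular} \cite{B10}: it is regular, and an equivalence relation is effective as soon as it is a regular subobject of a kernel relation $R[f]$. An object has \emph{global support} when its terminal map is a regular epimorphism. Projectivity refers to regular epimorphisms.

\subsection{The Mal'cev context}

An $n$-groupoid $\underline X$, $n\geq 1$, is a reflexive globular object
$$X_n\rightrightarrows X_{n-1}\rightrightarrows\cdots\rightrightarrows X_1\rightrightarrows X_0$$
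with compatible groupoid structures on the graphs $X_k\rightrightarrows X_l$, $l<k$. We identify a cell with the identity cells above it. For $k\geq 1$, the map $\partial:X_k\rightarrow X_0\times X_0$ gives the initial and final objects of a $k$-cell, and composition along objects is written by juxtaposition.

An object is \emph{commutative} when it has a Mal'cev operation, that is, a ternary operation $p$ with $p(x,y,y)=x=p(y,y,x)$. This operation is unique, and every map between commutative objects preserves it. In particular $p$ commutes with itself, and so obeys the rules of calculation of $x-y+z$. The commutative objects form a full subcategory $M\mathbb E$. We shall use two classical facts, see \cite{CPP}, \cite{Jo} and \cite{BB}.

\begin{itemize}
\item[(M1)] A morphism of reflexive graphs between two groupoids is a functor. Hence a morphism of reflexive globular objects between two $n$-groupoids is an $n$-functor.
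\item[(M2)] A reflexive globular object in $M\mathbb E$ is an $n$-groupoid. The composite of two cells $x$ and $y$ meeting along a lower cell $c$ is $x-c+y$, and the axioms follow from this formula.
\end{itemize}

Put $X_0^{\bumpeq}=X_0\times X_0$ and, for $k\geq 1$, let $X_k^{\bumpeq}$ be the object of pairs of parallel $k$-cells. An $n$-groupoid is \emph{aspherical} when $X_0$ has global support and the maps $(d_0,d_1):X_k\rightarrow X_{k-1}^{\bumpeq}$, $1\leq k\leq n$, are regular epimorphisms. It then has a \emph{direction}, see \cite{B1}, \cite{BR} and \cite{B8}. This is an abelian group $A$ in $\mathbb E$ with a map $\nu:X_n^{\bumpeq}\rightarrow A$ such that $\nu(x,x)=0$ and
$$(p_0,\nu):X_n^{\bumpeq}\rightarrow X_n\times A$$
is an isomorphism. The direction is functorial: an $n$-functor $f:\underline X\rightarrow\underline X'$ between aspherical $n$-groupoids induces a unique homomorphism $d(f):A\rightarrow A'$ with $d(f)\,\nu(x,y)=\nu'(fx,fy)$.

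\subsection{Inverse images}

Given a map $\theta:Z\rightarrow X_0$, the \emph{inverse image} $\theta^*\underline X$ is the $n$-groupoid whose object of objects is $Z$ and whose $k$-cells, $k\geq 1$, are the triples $(z,x,z')$ with $x\in X_k$ and $\partial x=(\theta z,\theta z')$. It comes with a projection $\pi:\theta^*\underline X\rightarrow\underline X$.

\begin{defi}
An $n$-functor $f:\underline X\rightarrow\underline X'$ is fully faithful when it identifies $\underline X$ with $f_0^*\underline X'$, that is, when each $X_k$, $k\geq 1$, is the pullback of $\partial:X'_k\rightarrow X'_0\times X'_0$ along $f_0\times f_0$.
\end{defi}

\begin{lemma}\label{ff}
Let $f:\underline X\rightarrow\underline X'$ be fully faithful. Suppose either that $\underline X'$ is aspherical and $X_0$ has global support, or that $\underline X$ is aspherical and $f_0$ is a regular epimorphism. Then both $n$-groupoids are aspherical and $d(f)$ is an isomorphism.
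\end{lemma}
\proof
For $1\leq k\leq n$, both rows of the following square are pullbacks of $f_0\times f_0$, so the square is a pullback:
$$\xymatrix@=20pt
{
X_k \ar[r] \ar[d]_{(d_0,d_1)} & X'_k \ar[d]^{(d_0,d_1)}\\
X_{k-1}^{\bumpeq} \ar[r] & (X'_{k-1})^{\bumpeq}
}
$$
In the first case the right hand map is a regular epimorphism, hence so is the left hand one. In the second case the left hand and lower maps are regular epimorphisms, hence so is the right hand one; and $X'_0$ has global support because $X_0$ has.

The pullback for $k=n$ shows that $X_n^{\bumpeq}\rightarrow X_n\times_{X'_n}(X'_n)^{\bumpeq}$ is invertible. This map is $1\times d(f):X_n\times A\rightarrow X_n\times A'$. Since $X_n$ has global support, $d(f)$ is invertible.
\endproof

Thus, if $\underline X$ is aspherical with direction $A$ and $Z$ has global support, then $\theta^*\underline X$ is aspherical, and we identify its direction with $A$ by means of $d(\pi)$. Here is the remark announced in the introduction.

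\begin{lemma}\label{conj}
Let $\underline X$ be an aspherical $n$-groupoid with direction $A$, and $Z$ a projective object with global support. For any two maps $\theta,\theta':Z\rightarrow X_0$, there is an isomorphism $\theta^*\underline X\simeq\theta'^*\underline X$ which is the identity on $Z$ and on $A$.
\end{lemma}
\proof
Lift $(\theta,\theta')$ along the regular epimorphism $X_1\rightarrow X_0\times X_0$. This gives a map $t:Z\rightarrow X_1$ with $t(z):\theta z\rightarrow\theta' z$. The conjugation
$$(z,\,x,\,z')\longmapsto(z,\;t(z')\,x\,t(z)^{-1},\;z')$$
preserves domains, codomains and identities, so it is an $n$-functor by (M1). Its inverse is the conjugation by $t^{-1}$.

The pairs of parallel $n$-cells form a groupoid $X_n^{\bumpeq}\rightrightarrows X_0$ under componentwise composition. The map $\nu$ sends its identities to $0$, so by (M1) it is a functor to the one-object groupoid $A$. For $1$-cells $u$ and $v$ we therefore have
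$$\nu(uxv,uyv)=\nu(u,u)+\nu(x,y)+\nu(v,v)=\nu(x,y)$$
whenever the composites are defined. Hence conjugation is the identity on $A$.
\endproof

\section{The associated commutative object}

\subsection{The peri-abelian context}

Let $\mathbb D$ be a finitely cocomplete, regular, pointed protomodular category. Then $\mathbb D$ and its slices are Mal'cev categories, and the following properties hold \cite{BB}.

\begin{itemize}
\item[(P1)] A regular epimorphism is the cokernel of its kernel.
\item[(P2)] (Short five lemma.) A map in $\mathbb D/Y$ between two objects with global support is invertible if its restriction to the kernels is invertible.
\item[(P3)] The two injections into a product $X\times X'$ are jointly epimorphic. An object with a unital binary operation is \emph{abelian}, that is, an internal abelian group.
\end{itemize}

Each object $X$ has an associated abelian object $a_X:X\rightarrow X^{ab}$, and $a_X$ is a regular epimorphism. This reflection \emph{preserves finite products}. Indeed, by (P3), a map $g$ from $X\times X'$ to an abelian object satisfies $g(x,x')=g(x,0)+g(0,x')$, so it factors through $a_X\times a_{X'}$.

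The category $Pt_X\mathbb D$ of split epimorphisms above $X$, with chosen sections, is again finitely cocomplete, regular and pointed protomodular. So it too has associated abelian objects.

\begin{defi}[Bourn \cite{B}]
A finitely cocomplete, regular, pointed protomodular category $\mathbb D$ is peri-abelian when all the pullback functors $Pt_X\mathbb D\rightarrow Pt_{X'}\mathbb D$ preserve associated abelian objects.
\end{defi}

From now on $\mathbb D$ is efficiently regular and peri-abelian, and $Y$ is an object of $\mathbb D$. The previous section applies to $\mathbb D$ and to $\mathbb D/Y$. We write $N:\mathbb D/Y\rightarrow\mathbb D$ for the functor sending $X\rightarrow Y$ to its kernel $NX$. As a pullback functor, it preserves finite limits and regular epimorphisms.

\begin{prop}\label{ker}
The inclusion $j:M(\mathbb D/Y)\rightarrowtail\mathbb D/Y$ has a left adjoint $M$. Each unit $\eta:X\rightarrow MX$ is a regular epimorphism, and $N\eta$ is the associated abelian object $NX\rightarrow(NX)^{ab}$.
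\end{prop}
\proof
Let $f:X\rightarrow Y$ have kernel $L$. Regard $R[f]$ as an object of $Pt_X\mathbb D$ through the projection $p_0$ and the diagonal, and let $\rho:R[f]\rightarrow\bar R$ be its associated abelian object. The kernel of $p_0$ is $L$, embedded by $l\mapsto(0,l)$. Since $\mathbb D$ is peri-abelian, the restriction of $\rho$ to the kernels is $a_L$.

First, \emph{$X$ is commutative in $\mathbb D/Y$ if and only if $L$ is abelian}. A Mal'cev operation $p$ on $X$ gives the unital operation $p(x,0,y)$ on $L$. Conversely, if $L$ is abelian, then $\rho$ is invertible by (P2). So $R[f]$ is an abelian group in $Pt_X\mathbb D$, and the equation $(y,x)+(y,z)=(y,p(x,y,z))$ defines a Mal'cev operation on $X$.

For an arbitrary $f$, consider the equalizer
$$T=\{(x,y)\in R[f]\;:\;\rho(x,y)=\rho(x,x)\}.$$
It is a reflexive relation on $X$, hence an equivalence relation, and it is effective by efficient regularity. Let $\eta:X\rightarrow MX$ be its quotient. It lies in $\mathbb D/Y$ because $T\leq R[f]$, and
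$$\ker\eta=\{l\in L:\rho(0,l)=0\}=\ker a_L.$$
The regular epimorphisms $N\eta$ and $a_L$ thus have the same kernel, so they agree up to isomorphism by (P1). In particular $MX$ has an abelian kernel and is commutative. Finally, let $g:X\rightarrow C$ be a map in $\mathbb D/Y$ with $C$ commutative. Since $NC$ is abelian, $g$ vanishes on $\ker a_L=\ker\eta$. By (P1) it factors uniquely through $\eta$.
\endproof

\subsection{The reflection of an n-groupoid}

Let $\underline X$ be an $n$-groupoid in $\mathbb D/Y$. Applying $M$ at each level gives a reflexive globular object $M\underline X$ in $M(\mathbb D/Y)$. It is an $n$-groupoid by (M2). By (M1), the units form an $n$-functor $\eta:\underline X\rightarrow M\underline X$, through which every $n$-functor from $\underline X$ to an $n$-groupoid in $M(\mathbb D/Y)$ factors uniquely.

\begin{prop}\label{key}
Let $\underline X$ be an aspherical $n$-groupoid in $\mathbb D/Y$ such that $K=NX_0$ is projective in $\mathbb D$. Then $\eta:\underline X\rightarrow M\underline X$ is fully faithful. Consequently $M\underline X$ is aspherical and $d(\eta)$ is an isomorphism.
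\end{prop}
\proof
The $n$-groupoid $N\underline X$ is aspherical in $\mathbb D$, where every object has global support. Lemma \ref{conj}, applied to the maps $1_K,0:K\rightarrow K$, gives $N\underline X\simeq 0^*N\underline X$. This says that, for $1\leq k\leq n$,
$$NX_k\simeq K\times B_k\times K,$$
where $\partial$ is the projection on the outer factors and $B_k$ is the object of $k$-cells of $N\underline X$ from $0$ to $0$. Composition along objects makes $B_k$ an internal group, so $B_k$ is abelian by (P3).

We have to show that the left hand square below is a pullback. By Proposition \ref{ker}, and because $(-)^{ab}$ preserves finite products, $N$ sends it to the right hand square:
$$\xymatrix@R=22pt@C=20pt
{
X_k \ar[r]^-{\eta} \ar[d]_{\partial} & MX_k \ar[d]^{\partial} & K\times B_k\times K \ar[rr]^-{a_K\times 1\times a_K} \ar[d] && K^{ab}\times B_k\times K^{ab} \ar[d]\\
X_0\times_YX_0 \ar[r] & MX_0\times_YMX_0 & K\times K \ar[rr]_-{a_K\times a_K} && K^{ab}\times K^{ab}
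}
$$
The right hand square is a pullback, its vertical maps being the projections. So the comparison map from $X_k$ to the pullback on the left is invertible on kernels. Its domain and codomain have global support, since they receive maps from $X_0$. By (P2) it is invertible. The last assertion is the second case of Lemma \ref{ff}.
\endproof

\section{The cohomology groups and their comparison}

Let $A$ be an abelian group in $\mathbb E=\mathbb D/Y$. We use the cohomology groups of \cite{B1} and \cite{BR}, as in \cite{B}. The group $H^0_{\mathbb E}(A)$ consists of the maps $1\rightarrow A$, and $H^1_{\mathbb E}(A)$ of the isomorphism classes of $A$-torsors. For $n\geq 1$, consider the category whose objects are the aspherical $n$-groupoids with direction $A$, and whose morphisms are the $n$-functors inducing $1_A$. The elements $[\underline X]$ of $H^{n+1}_{\mathbb E}(A)$ are its connected components.

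The same definitions apply to $M\mathbb E$, which contains $A$. This subcategory is reflective with regular epimorphic units, hence stable under finite limits and subobjects. Regular epimorphisms, asphericity and directions in $M\mathbb E$ are therefore computed in $\mathbb E$. The inclusion induces the group homomorphisms $j^n_A$ that we have to compare.

\begin{defi}
The object $Y$ has projective dimension $1$ when there is a regular epimorphism $h:H\rightarrow Y$ such that $H$ and $K=\ker h$ are projective in $\mathbb D$.
\end{defi}

\begin{theo}[Bourn]
Let $\mathbb D$ be a pointed, finitely cocomplete, efficiently regular, protomodular and peri-abelian category, and let $Y$ have projective dimension $1$. For every abelian group $A$ in $\mathbb D/Y$ and every $n\geq 0$, the homomorphism
$$j^n_A:H^n_{M(\mathbb D/Y)}(A)\rightarrow H^n_{\mathbb D/Y}(A)$$
is an isomorphism.
\end{theo}
\proof
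In degree $0$ this holds because $M\mathbb E$ is full. In degree $1$ it holds because every $A$-torsor is commutative: take for $p(x,y,z)$ the translate of $z$ by the element of $A$ which sends $y$ to $x$. We now construct an inverse $\Phi$ of $j^{n+1}_A$ for $n\geq 1$.

The object $H$ of $\mathbb E$ is projective, has global support, and has a projective kernel. So, for any aspherical $n$-groupoid $\underline X$ with direction $A$, we can choose a map $\theta:H\rightarrow X_0$ in $\mathbb E$ and form the span
$$M(\theta^*\underline X)\stackrel{\eta}{\longleftarrow}\theta^*\underline X\stackrel{\pi}{\longrightarrow}\underline X.$$
By Lemma \ref{ff} and Proposition \ref{key}, its three terms are aspherical and both maps are invertible on directions. We use them to identify the three directions with $A$, and put
$$\Phi[\underline X]=[M(\theta^*\underline X)]\in H^{n+1}_{M\mathbb E}(A).$$

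Let us check that $\Phi$ is well defined. If an $n$-functor $g:\theta^*\underline X\rightarrow\theta'^*\underline X'$ between two such inverse images induces $1_A$, then so does $Mg$, since $Mg\cdot\eta=\eta\cdot g$. Taking for $g$ the isomorphism of Lemma \ref{conj}, we see that the class does not depend on $\theta$. Taking for $g$ the $n$-functor $\theta^*\underline X\rightarrow(f_0\theta)^*\underline X'$ induced by a morphism $f:\underline X\rightarrow\underline X'$, we see that it depends only on the component of $\underline X$.

The span itself shows that $j^{n+1}_A\Phi[\underline X]=[\underline X]$. If $\underline X$ lies in $M\mathbb E$, then $\pi$ factors through $\eta$ by an $n$-functor $M(\theta^*\underline X)\rightarrow\underline X$ in $M\mathbb E$ which induces $1_A$. Hence $\Phi j^{n+1}_A[\underline X]=[\underline X]$. So the homomorphism $j^{n+1}_A$ is bijective.
\endproof

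The theorem covers every semi-abelian peri-abelian category, since exact categories are efficiently regular. As noted in \cite{B}, it applies to every group and to every Lie algebra over a field. Both categories are peri-abelian: the derived subobject $[L,L]$ of a kernel $L$ is again a kernel, and a split extension with abelian kernel is an abelian object of its fibre. In both, subobjects of free objects are free, by the Nielsen--Schreier and Shirshov--Witt theorems.

For groups, the map $\Phi$ reads as follows. Pull a crossed extension of $Y$ back along a free presentation $H\rightarrow Y$ with kernel $K$. The domain of its crossed module becomes a central extension of the free group $K$, hence a product $B\times K$ with $B$ abelian. Then $\Phi$ replaces the crossed module $B\times K\rightarrow H$ by $B\times K^{ab}\rightarrow H/[K,K]$ and leaves the other terms unchanged.

\end{document}
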